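# A short proof that Loewner curvature below 8 gives a simple curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lind and Rohde showed that a curve whose Loewner curvature is bounded by a constant less than 8 remains simple up to and including its endpoint. Their proof rests on the Marshall–Rohde–Lind theorem on driving functions of Hölder-1/2 norm less than 4. We give a direct proof by calculus, based on two identities for Loewner's equation. We also treat curves of infinite capacity. Finally, an explicit example shows that the pointwise inequality $LC<8$ in the original statement does not suffice when the capacity is finite and the curvature approaches 8 at the endpoint.

## 1. Statement and background

Loewner curvature is defined for curves in a Jordan domain with two marked boundary points. It is conformally invariant by definition, and conformal maps of Jordan domains extend to homeomorphisms of the closures. So we may work in $(\mathbb H,0,\infty)$.

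Let $\gamma:[0,T)\to\mathbb H\cup\{0\}$ be a simple curve with $\gamma(0)=0$, parametrized by half-plane capacity, where $0<T\le\infty$. Let $g_t:\mathbb H\setminus\gamma(0,t]\to\mathbb H$ be the conformal map with $g_t(z)=z+2t/z+O(z^{-2})$ at infinity. Let $\lambda(t)=g_t(\gamma(t))$ be the driving function.

We assume that $\lambda\in C^2(0,T)$. By the work of Earle and Epstein [EE], this holds whenever $\gamma$ is $C^3$ on the open interval, which is the setting of [LR]. The *Loewner curvature* is

$$
LC(t)=\frac{\lambda'(t)^3}{\lambda''(t)},\tag{1}
$$

with $LC=0$ where $\lambda'=0$, and $LC=\infty$ where $\lambda''=0\ne\lambda'$. The appendix checks that this agrees with the geometric definition in [LR]. We use bounds on $LC$ only where $\lambda'\lambda''>0$, so the sign given to the value $\infty$ does not matter.

**Theorem.** *Suppose that $LC(t)<8$ for all $t\in(0,T)$.*

**(a)** *If $T<\infty$ and $\limsup_{t\to T}LC(t)<8$, then $\gamma(t)$ converges, as $t\to T$, to a point of $\mathbb H\setminus\gamma(0,T)$.*

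**(b)** *If $T=\infty$, then $\gamma(t)\to\infty$ as $t\to\infty$.*

*In particular, if $\sup LC<8$, then $\gamma(0,T]$ is a simple curve in $\mathbb H\cup\{\infty\}$.*

Theorem 4.4 of [LR] asserts this last conclusion under the pointwise hypothesis $LC(t)<8$ alone. (We refer throughout to the June 2014 arXiv version.) Our theorem covers every case of that statement except the one where $T<\infty$ and $\limsup_{t\to T}LC(t)=8$. **In that case the statement is false**, as Section 3 shows. The proof in [LR] also needs a uniform bound, at the point where it concludes that the Hölder norm is strictly less than 4.

### Previous proofs

Lind and Rohde show, by induction along a specially chosen sequence of times, that $0<LC\le A$ implies $\|\lambda\|_{1/2}\le\sqrt{2A}$. They then quote the theorem that $\|\lambda\|_{1/2}<4$ produces a simple curve. That theorem contains the difficulty. It was proved by Marshall and Rohde [MR] and, with the sharp constant, by Lind [Li], using conformal welding and quasiconformal maps.

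The simplest route known to me replaces [MR, Li] by the elementary proof of Rohde, Tran and Zinsmeister [RTZ]. They confine the backward flow to a cone, deduce estimates for the derivatives of the conformal maps, and obtain the trace from those estimates.

Other criteria cover part of the result. The ODE argument of Shekhar, Tran and Wang [STW] has the constant 2 in place of 4, which corresponds to $\sup LC<2$. The endpoint theorem of [LMR] assumes that $(\lambda(T)-\lambda(t))/\sqrt{T-t}$ converges. The simplicity criterion of [ZZ] assumes that the curve already extends continuously to time $T$.

### What is new

The proof below uses only Loewner's equation. It needs no Hölder-norm theorem, welding, estimates for derivatives of conformal maps, or criterion for the existence of a trace. The sharp constant comes from one completed square, identity (5). Convergence at the endpoint comes from a second square, identity (6). We do not reprove the Marshall–Rohde–Lind theorem for rough driving functions, since it is not needed.

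Part (b) also supplies a case that the earlier route does not reach. For example, $\lambda(t)=5\sqrt{1+t}-5$ has negative curvature, but has Hölder-1/2 norm 5 on every interval $[t_0,\infty)$.

The general plan of deducing contraction from a cone bound comes from [RTZ]. The equation for $z^2$ and the comparison of two solutions are used in [STW]. Friz and Shekhar [FS] complete a different square against $\lambda'^2$ to treat driving functions of finite energy.

## 2. Proof of the theorem

For $0\le s<t<T$ put

$$
z_t(s)=g_s(\gamma(t))-\lambda(s)\in\mathbb H .
$$

When $t$ is fixed, we write $z=z_t=x+iy$, and primes denote derivatives in $s$. Loewner's theorem for slits [La, §4.1] says that $z'=2/z-\lambda'$ on $(0,t)$, and that $z(s)\to0$ as $s\uparrow t$. We set $z(t)=0$. The equation gives

$$
x'=\frac{2x}{|z|^2}-\lambda',\qquad y'=-\frac{2y}{|z|^2},\qquad (z^2)'=4-2\lambda'z. \tag{2}
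$$

### Step 1. The curvature bound controls $\lambda'$

Suppose that $LC\le A$ on $[t_0,T)$, where $t_0>0$ and $A>0$. Put $q=\lambda'^2$. Wherever $q'>0$ we have $q>0$ and $LC=2q^2/q'$, so $q'\ge 2q^2/A$. This lower bound increases with $q$, so once $q'$ is positive it stays positive.

Thus either $q$ is nonincreasing on $[t_0,T)$, or $(1/q)'\le-2/A$ from some time on. In the second case, positivity of $1/q$ forces $T<\infty$ and $1/q(s)\ge 2(T-s)/A$ for $s$ near $T$.

In case (b), take $A=8$. It follows that $|\lambda'|$ is nonincreasing.

In case (a), take $t_0$ near $T$ and $A=8-2\delta$ with $\delta>0$ small. Both alternatives give, after increasing $t_0$,

$$
\lambda'(s)^2\le\frac{4-\delta}{T-s}\qquad(t_0\le s<T). \tag{3}
$$

### Step 2. The curve stays away from the boundary

**Lemma.** *Let $0<\delta<4$ and $\varepsilon=e^{-21/\delta}$. Fix $t<T$, and suppose that $\lambda'(s)^2\le(4-\delta)/(t-s)$ on an interval $[t_0,t)$. Then on this interval*

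$$
\varepsilon\,(t-s)\le y(s)^2\le|z(s)|^2\le20\,(t-s). \tag{4}
$$

*Proof.* Write $u=t-s$. By (2), $(y^2)'\ge-4$, and $|x|'\ge-|\lambda'|\ge-2/\sqrt u$ wherever $x\neq0$. Since $z(t)=0$, integration gives $y^2\le4u$ and $|x|\le4\sqrt u$. (For $x$, integrate from $s$ to the next zero of $x$.) This proves the upper bound, and shows that

$$
P=\frac{x^2-y^2}{u}\in[-4,16].
$$

The real part of the last equation in (2) gives

$$
P'=\frac{4-2\lambda'x}{u}+\frac{x^2-y^2}{u^2}
=\Big(\frac4u-\lambda'^2\Big)+\Big(\frac xu-\lambda'\Big)^2-\frac{y^2}{u^2}. \tag{5}
$$

Hence $P'\ge\delta/u-y^2/u^2$. Integrate this from $s$ to $t-\varepsilon(t-s)$. Since $y$ is decreasing and $\delta\log(1/\varepsilon)=21$, we obtain

$$
20\ \ge\ 21-\frac{y(s)^2}{\varepsilon\,(t-s)} .
$$

This is the lower bound. $\square$

### Step 3. Proof of (a)

By (3), the lemma applies to every $t\in(t_0,T)$, with the same $\varepsilon$. Fix $s_0\in[t_0,T)$. We show that $z_t(s_0)$ is Cauchy as $t\to T$.

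Let $t<t+h<T$, with $t$ so close to $T$ that $t-h>s_0$. Put $z=z_t$ and $w=z_{t+h}$. On $[s_0,t-h]$ consider the positive function

$$
D=\frac{|z-w|^2}{\operatorname{Im}z\,\operatorname{Im}w},
$$

which measures the hyperbolic distance between $z$ and $w$. From $(z-w)'=-2(z-w)/(zw)$ and (2),

$$
(\log D)'=\frac2{|z|^2}+\frac2{|w|^2}-4\operatorname{Re}\frac1{zw}
=2\,\Big|\frac1z-\frac1{\bar w}\Big|^2. \tag{6}
$$

The points $1/z$ and $1/\bar w$ lie on opposite sides of the real axis. So (4) gives

$$
(\log D)'\ge 2\Big(\operatorname{Im}\frac1z\Big)^2=\frac{2y^2}{|z|^4}\ge\frac{\theta}{t-s},\qquad\text{where }\theta=\frac{\varepsilon}{200}.
$$

At $s=t-h$, applying (4) to both $z$ and $w$ gives $|z-w|^2\le120h$ and $\operatorname{Im}z\,\operatorname{Im}w\ge\varepsilon h$. Thus $D(t-h)\le120/\varepsilon$. Integrating back to $s_0$, we get

$$
|z_t(s_0)-z_{t+h}(s_0)|^2\le20T\,D(s_0)\le\frac{2400\,T}{\varepsilon}\Big(\frac{h}{t-s_0}\Big)^{\theta}.
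$$

Since $h<T-t$, the right side tends to 0 as $t\to T$. Hence $z_t(s_0)$ has a limit $\zeta$. By (4), $\operatorname{Im}\zeta\ge\sqrt{\varepsilon(T-s_0)}>0$. Therefore

$$
\gamma(t)=g_{s_0}^{-1}\big(\lambda(s_0)+z_t(s_0)\big)\longrightarrow g_{s_0}^{-1}\big(\lambda(s_0)+\zeta\big)\in\mathbb H\setminus\gamma(0,s_0].
$$

As $s_0\in[t_0,T)$ was arbitrary, the limit lies in $\mathbb H\setminus\gamma(0,T)$. $\square$

### Step 4. Proof of (b)

By Step 1, $|\lambda'|$ is nonincreasing. So $\lambda'$ does not change sign, and $\lambda'^2\le1/h$ on $[1,\infty)$ for some fixed $h>0$. Let $t>1+h$. The lemma on $[t-h,t)$, with $\delta=3$, gives $y(t-h)^2\ge\varepsilon h$.

The imaginary part of the last equation in (2) is $(xy)'=-\lambda'y$. Thus $x(s)y(s)=\int_s^t\lambda'y$, and so $\lambda'x\ge0$. Consequently

$$
(|z|^2)'=4\,\frac{x^2-y^2}{|z|^2}-2\lambda'x\le4 .
$$

So $|z(s)|^2\le R(s):=|z(1)|^2+4(s-1)$ on $[1,t)$. It follows that $(\log(y^2R))'=-4/|z|^2+4/R\le0$. Comparing $s=1$ with $s=t-h$, we find

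$$
|z_t(1)|^4\ge y(1)^2R(1)\ge y(t-h)^2R(t-h)\ge4\varepsilon h\,(t-h-1).
$$

Hence $g_1(\gamma(t))\to\infty$, and therefore $\gamma(t)\to\infty$. This completes the proof of the theorem. $\square$

## 3. The limsup condition cannot be dropped

**Proposition.** *Let $T=1/36$ and*

$$
\lambda(t)=4\sqrt T-4\sqrt{T-t}-t\qquad(0\le t<T).
$$

*Then $\lambda$ drives a simple curve $\gamma$ that is real analytic on $(0,T)$ and satisfies $0<LC(t)<8$ for all $t$. However, $\gamma(t)$ does not converge to a point of $(\mathbb H\setminus\gamma(0,T))\cup\{\infty\}$ as $t\to T$.*

*Proof.* A driving function that is real analytic on $[0,T']$ generates a slit that is a real analytic arc on $(0,T']$; see [W] and [LT, Theorem 1.2]. We apply this for every $T'<T$. With $r=\sqrt{T-t}\in(0,1/6]$, we have

$$
\lambda'=\frac2r-1,\qquad\lambda''=\frac1{r^3},\qquad LC=(2-r)^3\in(0,8).
$$

The proof of the upper bound in (4) uses only $\lambda'(s)^2\le4/(t-s)$, which holds here. So $|\gamma(t)|^2\le20T$, and $\gamma$ does not tend to $\infty$.

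Extend $g_t$ across the positive real axis by reflection. For $\xi>0$, the function $X(t)=g_t(\xi)-\lambda(t)$ is positive on $[0,T)$ and solves $X'=2/X-\lambda'$. The function $B=2r-4r^2$ is a supersolution of this equation, because $r\le1/6$ gives

$$
\frac2B-\lambda'=-\frac1r+1+\frac{2}{1-2r}\ \le\ -\frac1r+4=B'.
$$

If $0<\xi<B(0)=2/9$, it follows that $0<X\le B$, and so $X(t)\to0$ as $t\to T$. In particular, for $I=[1/10,1/5]$, the length $|g_t(I)|$ tends to 0.

In terms of harmonic measure $\omega$, this length is

$$
|g_t(I)|=\lim_{v\to\infty}\pi v\,\omega\big(iv,\,I,\,\mathbb H\setminus\gamma(0,t]\big).
$$

If $\gamma(t)$ converged to a point of $\mathbb H\setminus\gamma(0,T)$, then $\gamma(0,T]$ would be a slit in $\mathbb H$. Monotonicity of harmonic measure in the domain would then give $|g_t(I)|\ge|g_T(I)|>0$ for all $t<T$. This is a contradiction. $\square$

## Appendix. The geometric definition agrees with (1)

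This agreement is due to Lind and Rohde [LR, Propositions 3.3 and 4.3]. We include a direct verification so that nothing above depends on their propositions.

Their model curves are driven by

$$
0,\qquad ct,\qquad c\sqrt\tau-c\sqrt{\tau-t},\qquad c\sqrt{\tau+t}-c\sqrt\tau\qquad(c\neq0,\ \tau>0).
$$

These are assigned the curvatures $0$, $\infty$, $c^2/2$ and $-c^2/2$, which are exactly the values given by (1). The curvature of a general curve at time $s$ is that of the model agreeing with $u\mapsto z_{s+u}(s)$ up to $o(u^2)$. If $\lambda'(s)=0$, the first model is used. It therefore suffices to show that this expansion determines, and is determined by, $\lambda'(s)$ and $\lambda''(s)$.

Put $Z(u)=z_t(t-u)$. By the lemma, $Z(u)=O(\sqrt u)$ as $u\to0$. Integrating the last equation in (2), and using $\operatorname{Im}Z>0$, gives for small $u$

$$
Z(u)=2i\sqrt u\,\Big(1-\frac1{2u}\int_0^u\lambda'(t-v)Z(v)\,dv\Big)^{1/2}.
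$$

Insert $\lambda'(t-v)=\lambda'(t)-\lambda''(t)v+o(v)$. Each substitution of an expansion of $Z$ into the right side produces one more term. Four substitutions give, locally uniformly in $t$,

$$
Z(u)=2i\sqrt u+\tfrac23\lambda'(t)u-\tfrac i{18}\lambda'(t)^2u^{3/2}+\big(\tfrac1{135}\lambda'(t)^3-\tfrac25\lambda''(t)\big)u^2+o(u^2).
$$

Setting $t=s+u$ yields

$$
z_{s+u}(s)=2i\sqrt u+\tfrac23\lambda'(s)u-\tfrac i{18}\lambda'(s)^2u^{3/2}+\big(\tfrac1{135}\lambda'(s)^3+\tfrac4{15}\lambda''(s)\big)u^2+o(u^2),
$$

as required. The same computation applies to the models at $s=0$, where their driving functions are smooth.
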